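\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,mathtools,enumitem}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand*{\id}{\mathrm{id}}
\newcommand*{\uu}{\mathrm{u}}
\newcommand*{\ii}{\mathrm{i}}
\newcommand*{\Cst}{\mathrm{C}^*}
\newcommand*{\M}{\mathcal{M}}
\newcommand*{\UM}{\mathcal{UM}}
\newcommand*{\HH}{\mathcal{H}}
\newcommand*{\BB}{\mathbb{B}}
\newcommand*{\KK}{\mathbb{K}}
\newcommand*{\VV}{\mathcal{V}}
\newcommand*{\XX}{\mathcal{X}}
\newcommand*{\dom}{\mathcal{D}}
\newcommand*{\Cat}{\mathfrak{C^*alg}}
\newcommand*{\For}{\mathsf{For}}

\begin{document}
\title{Homomorphisms of quantum groups via translations}
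\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Meyer, Roy and Woronowicz that bicharacters, Hopf \(^*\)-homomorphisms of universal quantum groups, right and left homomorphisms, and functors between coaction categories all describe the same morphisms of quantum groups. The proof rests on one identity between left and right translations. This identity gives the universal bicharacter without the theorem that invariants are constant, and the invariance of bicharacters under the unitary antipodes is not needed at all. Our quantum groups come from arbitrary modular multiplicative unitaries.
\end{abstract}

\maketitle

\section{Introduction}

Let \((C,\Delta_C)\) and \((A,\Delta_A)\) be quantum groups in the sense of~\cite{SW2}. Thus they are generated by modular multiplicative unitaries, and Haar weights are not required. A morphism \(f\colon C\to A\) with \(\Delta_A f=(f\otimes f)\Delta_C\) is called a \emph{Hopf \(^*\)-homomorphism}. (Tensor products are minimal, a \emph{morphism} \(D\to E\) is a non-degenerate \(^*\)-homomorphism \(D\to\M(E)\), and \(\UM(E)\) is the unitary group of \(\M(E)\). Square brackets denote closed linear spans, and \(\sigma\) is the flip.)

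Such an~\(f\) need not have a dual. Ng~\cite{Ng} therefore works with bicharacters, following the approach to quantum groups of Baaj and Skandalis~\cite{BS}. Kustermans~\cite{Kus} works with the universal quantum groups \(C^\uu\) and~\(A^\uu\), assuming Haar weights. Meyer, Roy and Woronowicz~\cite{MRW} show that these notions and several others agree in general. The purpose of this article is to simplify their proof.

We first recall the statement. Let \(E\) be a \(\Cst\)-bialgebra and \(B\) a \(\Cst\)-algebra. Unitaries \(V\in\UM(E\otimes B)\) and \(X\in\UM(B\otimes E)\) are a \emph{left} and a \emph{right corepresentation} of~\(E\) on~\(B\), respectively, if
\[
(\Delta_E\otimes\id)V=V_{23}V_{13},\qquad (\id\otimes\Delta_E)X=X_{12}X_{13}.
\]
A unitary multiplier of a tensor product of two \(\Cst\)-bialgebras that satisfies both equations is a \emph{bicharacter}. If \(V\) is a bicharacter, so is \(\hat V\coloneqq\sigma(V^*)\). We write \(W\in\UM(\hat C\otimes C)\) for the reduced bicharacter, \(\VV\in\UM(\hat C\otimes C^\uu)\) for the universal left corepresentation, and \(\Lambda_C\colon C^\uu\to C\) for the reducing map.

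The objects of the category \(\Cat(C)\) are the injective morphisms \(\gamma\colon D\to D\otimes C\) that are coactions, \((\gamma\otimes\id)\gamma=(\id\otimes\Delta_C)\gamma\), and continuous, \([\gamma(D)(1\otimes C)]=D\otimes C\). Its arrows are the equivariant morphisms. The functor \(\For\) sends \(\gamma\) to~\(D\).

\begin{theorem}[\cite{MRW}]\label{the:main}
The following are in bijection with each other:
\begin{enumerate}[label=\textup{(\arabic*)}]
\item bicharacters \(V\in\UM(\hat C\otimes A)\), called bicharacters from \(C\) to~\(A\);
\item bicharacters \(\tilde V\in\UM(\hat C^\uu\otimes A^\uu)\);
\item Hopf \(^*\)-homomorphisms \(\varphi\colon C^\uu\to A^\uu\);
\item right homomorphisms, that is, morphisms \(\Delta_R\colon C\to C\otimes A\) with
\[
(\Delta_C\otimes\id)\Delta_R=(\id\otimes\Delta_R)\Delta_C,\qquad
(\id\otimes\Delta_A)\Delta_R=(\Delta_R\otimes\id)\Delta_R;
\]
\item left homomorphisms, that is, morphisms \(\Delta_L\colon C\to A\otimes C\) with
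\[
(\id\otimes\Delta_C)\Delta_L=(\Delta_L\otimes\id)\Delta_C,\qquad
(\Delta_A\otimes\id)\Delta_L=(\id\otimes\Delta_L)\Delta_L;
\]
\item functors \(F\colon\Cat(C)\to\Cat(A)\) with \(\For\circ F=\For\).
\end{enumerate}
The bijections are characterised by
\begin{gather*}
V=(\Lambda_{\hat C}\otimes\Lambda_A)\tilde V=(\id\otimes\Lambda_A\varphi)\VV,\\
(\id\otimes\Delta_R)W=W_{12}V_{13},\qquad (\id\otimes\Delta_L)W=V_{12}W_{13},\\
(\gamma\otimes\id)F(\gamma)=(\id\otimes\Delta_R)\gamma.
\end{gather*}
The coactions \(\Delta_R=F(\Delta_C)\) and \(\Delta_L\) are injective and continuous. Composition in \textup{(3)} and in \textup{(6)} corresponds to the product \(V'*V\) of bicharacters defined by
\begin{equation}\label{eq:product}
V'_{23}V_{12}=V_{12}\,(V'*V)_{13}\,V'_{23},
\end{equation}
and \(V\mapsto\hat V\) is a contravariant functor for this product.
\end{theorem}

The proof in~\cite{MRW} has two analytic ingredients. The first says that invariants of the comultiplication are constant. It is applied after separate computations to construct the product of bicharacters, the universal bicharacter, and the bicharacter of a right or left homomorphism. The second says that the unitary antipodes fix every bicharacter, and its proof uses the polar decomposition of the antipode and Liouville's Theorem. It is needed there to construct~\(\Delta_L\), and hence also to construct~\(F\). The later accounts known to us, such as \cite{Daws, MR, MRW2}, quote or adapt these arguments.

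We dispense with the second ingredient, even for~\(W\), and use the first one only in Proposition~\ref{pro:homs}. The idea is easily explained for a group. A point~\(g\) gives a right and a left translation, and these are linked by \((xg)y=x(gy)\). For a representation~\(X\), it follows that
\[
X(x)^{-1}X(xg)=X(gy)X(y)^{-1}.
\]
The left side does not involve~\(y\) and the right side does not involve~\(x\), so both are constant. For a quantum group, a left corepresentation of~\(\hat C\) plays the role of~\(g\), and the same argument evaluates~\(X\) at this point. Evaluation at the universal point~\(\VV\) lifts~\(X\) to~\(C^\uu\). This gives the universal bicharacter and the product of bicharacters together. The same identity transports coactions.

Several steps have precedents. Lemma~\ref{lem:absorb} is the argument with absorbing representations of So{\l}tan and Woronowicz \cite[Section~3]{SW2}; compare the absorbers in \cite{PR, MR} and the anti-Heisenberg pairs in~\cite{MRW2}. The identity between the two translations is the defining relation of a double centraliser~\cite{Joh}. For bicharacters, it occurs in \cite[Section~5]{MRW} and is applied there to coactions. We have not seen it used to lift corepresentations. The uniqueness of lifts is due to Kustermans~\cite{Kus}. Sections \ref{sec:homs} and~\ref{sec:functors}, and the density computation in Proposition~\ref{pro:translations}, are shortened forms of arguments in~\cite{MRW}. All of these steps are proved below. From the theory of quantum groups, we quote only the basic facts (Q1)--(Q3) in the next section.

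\section{Left and right translations}\label{sec:translations}

Let \(W\) be a modular multiplicative unitary on \(\HH\otimes\HH\), with \(\HH\) separable. Modularity \cite[Definition~2.1]{SW1} provides injective, positive, self-adjoint operators \(Q\) and~\(\hat Q\) on~\(\HH\) and a unitary~\(\widetilde W\) on \(\overline\HH\otimes\HH\) such that \(W\) commutes with \(\hat Q\otimes Q\) and
\begin{equation}\label{eq:modular}
(x\otimes y\mid W\mid z\otimes u)=(\bar z\otimes Qy\mid\widetilde W\mid\bar x\otimes Q^{-1}u)
\end{equation}
for \(x,z\in\HH\), \(y\in\dom(Q)\), \(u\in\dom(Q^{-1})\). The facts (Q1) and~(Q2) below come from \cite{Wor}, \cite[Proposition~2.2 and Theorem~2.3]{SW1} and \cite[Section~2]{SW2}, and (Q3) is the universal property from \cite[Section~5]{SW2}.
\begin{enumerate}[label=(Q\arabic*)]
\item The spaces \(C=[(\omega\otimes\id)W]\) and \(\hat C=[(\id\otimes\omega)W^*]\), where \(\omega\) runs through \(\BB(\HH)_*\), are non-degenerate \(\Cst\)-subalgebras of \(\BB(\HH)\). They carry comultiplications
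\[
\Delta(c)=W(c\otimes1)W^*,\qquad \hat\Delta(y)=\sigma\bigl(W^*(1\otimes y)W\bigr),
\]
for which \(W\in\UM(\hat C\otimes C)\) is a bicharacter, and \([\Delta(C)(1\otimes C)]=C\otimes C\). The multiplicative unitary \(\hat W=\sigma(W^*)\) is modular and generates \((\hat C,\hat\Delta)\).
\item There is an involutive \(^*\)-anti-automorphism \(R\) of~\(C\) with \(\Delta R=\sigma(R\otimes R)\Delta\). We write \(\hat R\) for the corresponding map on~\(\hat C\).
\item There is a left corepresentation \(\VV\) of~\(\hat C\) on a \(\Cst\)-algebra~\(C^\uu\) such that, for each~\(B\), the map \(\varphi\mapsto(\id\otimes\varphi)\VV\) is a bijection from morphisms \(C^\uu\to B\) to left corepresentations of~\(\hat C\) on~\(B\).
\end{enumerate}
We say that a morphism~\(f\) \emph{sends \(W\) to}~\(T\) if \((\id\otimes f)W=T\), and similarly for~\(\VV\). This determines~\(f\), by (Q1) or~(Q3). The comultiplication~\(\Delta^\uu\) of~\(C^\uu\) and the reducing map \(\Lambda=\Lambda_C\) are the morphisms that send \(\VV\) to \(\VV_{12}\VV_{13}\) and to~\(W\), respectively.

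Let \(\top\colon\BB(\HH)\to\BB(\overline\HH)\) be the transposition. Since \(\hat R\) and~\(\top\) both reverse products, \(\hat\pi\coloneqq\top\circ\hat R\) is a non-degenerate representation of~\(\hat C\) on~\(\overline\HH\), and
\[
Y\coloneqq(\hat R\otimes\top)W\in\UM\bigl(\hat C\otimes\KK(\overline\HH)\bigr)
\]
is well defined. It is a left corepresentation because
\[
(\hat\Delta\otimes\id)Y=\sigma_{12}(\hat R\otimes\hat R\otimes\top)(W_{23}W_{13})=\sigma_{12}(Y_{13}Y_{23})=Y_{23}Y_{13}.
\]

\begin{lemma}\label{lem:absorb}
Let \(V\) be a left corepresentation of~\(\hat C\) on~\(B\) and let \(\check V\coloneqq(\hat\pi\otimes\id)V\). Then
\begin{alignat}{2}
W_{12}V_{13}&=V_{23}W_{12}V_{23}^*&\qquad&\text{in }\UM\bigl(\hat C\otimes\KK(\HH)\otimes B\bigr),\label{eq:absR}\\
V_{13}Y_{12}&=\check V_{23}^*Y_{12}\check V_{23}&\qquad&\text{in }\UM\bigl(\hat C\otimes\KK(\overline\HH)\otimes B\bigr).\label{eq:absL}
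\end{alignat}
Moreover, \(Y=(\id\otimes\pi)W\) for a faithful, non-degenerate representation \(\pi\) of~\(C\) on~\(\overline\HH\).
\end{lemma}

\begin{proof}
The formula for~\(\hat\Delta\) gives \(W_{12}^*V_{23}W_{12}=V_{13}V_{23}\), which is~\eqref{eq:absR}. Together with~(Q2), it also gives \(W^*(1\otimes\hat R(y))W=(\hat R\otimes\hat R)\hat\Delta(y)\) for \(y\in\hat C\). The anti-isomorphism \(\hat R\otimes\top\) turns this into
\[
Y(1\otimes\hat\pi(y))Y^*=(\id\otimes\hat\pi)\hat\Delta(y).
\]
Hence \(Y_{12}\check V_{23}Y_{12}^*=\check V_{23}V_{13}\), which is~\eqref{eq:absL}.

Now take \(V=Y\) in~\eqref{eq:absR}, and take \(V=W\) in~\eqref{eq:absL} with the last two legs exchanged:
\[
Y_{23}W_{12}Y_{23}^*=W_{12}Y_{13}=\check W_{32}^*Y_{13}\check W_{32}.
\]
So \(Z_{23}W_{12}Z_{23}^*=Y_{13}\) for a unitary \(Z\) on \(\HH\otimes\overline\HH\). Slicing the first leg shows that \(Z(c\otimes1)Z^*\in1\otimes\BB(\overline\HH)\) for all \(c\in C\). Define~\(\pi\) by \(Z(c\otimes1)Z^*=1\otimes\pi(c)\).
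\end{proof}

\begin{proposition}\label{pro:translations}
For each left corepresentation \(V\) of~\(\hat C\) on~\(B\), there are unique morphisms \(\rho_V\colon C\to C\otimes B\) and \(\lambda_V\colon C\to B\otimes C\) with
\begin{equation}\label{eq:def}
(\id\otimes\rho_V)W=W_{12}V_{13},\qquad(\id\otimes\lambda_V)W=V_{12}W_{13}.
\end{equation}
They are injective, \(\rho_V(c)=V(c\otimes1)V^*\), and
\begin{gather}
[\rho_V(C)(1\otimes B)]=C\otimes B,\qquad[\lambda_V(C)(B\otimes1)]=B\otimes C,\label{eq:dense}\\
(\Delta\otimes\id)\rho_V=(\id\otimes\rho_V)\Delta,\qquad(\id\otimes\Delta)\lambda_V=(\lambda_V\otimes\id)\Delta,\label{eq:equivariant}\\
(\rho_V\otimes\id)\Delta=(\id\otimes\lambda_V)\Delta.\label{eq:key}
\end{gather}
\end{proposition}

\begin{proof}
Define \(\rho_V(c)\coloneqq V(c\otimes1)V^*\). Identify \(C\) with \(\pi(C)\) to define \(\lambda_V(c)\coloneqq\sigma\bigl(\check V^*(\pi(c)\otimes1)\check V\bigr)\). These are injective \(^*\)-homomorphisms. By Lemma~\ref{lem:absorb}, they map \((\omega\otimes\id)W\) to the \(\omega\)-slices of \(W_{12}V_{13}\) and \(V_{12}W_{13}\), respectively. So they take values in \(\M(C\otimes B)\) and \(\M(B\otimes C)\).

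The functionals \(\omega(\,\cdot\,y)\) with \(y\in\hat C\) span a dense subspace of \(\BB(\HH)_*\), and \(V\) is a unitary multiplier of \(\hat C\otimes B\). Therefore,
\begin{align*}
[\rho_V(C)(1\otimes B)]&=\bigl[(\omega\otimes\id\otimes\id)\bigl(W_{12}V_{13}(\hat C\otimes1\otimes B)\bigr)\bigr]\\
&=\bigl[(\omega\otimes\id\otimes\id)\bigl(W_{12}(\hat C\otimes1\otimes B)\bigr)\bigr]=C\otimes B.
\end{align*}
The same computation with \((\hat C\otimes B\otimes1)V_{12}W_{13}\) gives \([(B\otimes1)\lambda_V(C)]=B\otimes C\). This proves~\eqref{eq:dense}, which implies that both maps are morphisms. They satisfy~\eqref{eq:def} because all slices agree. In the three remaining equations, both sides send~\(W\) to \(W_{12}W_{13}V_{14}\), \(V_{12}W_{13}W_{14}\) and \(W_{12}V_{13}W_{14}\), respectively.
\end{proof}

\section{Lifting to universal quantum groups}\label{sec:universal}

Equation~\eqref{eq:key} is the quantum form of \((xg)y=x(gy)\). We apply it first to corepresentations.

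\begin{lemma}\label{lem:evaluate}
Let \(V\) be a left corepresentation of~\(\hat C\) on~\(B\) and \(X\) a right corepresentation of~\(C\) on~\(E\). There is a unique \(X_V\in\UM(E\otimes B)\) with
\[
(\id\otimes\rho_V)X=X_{12}(X_V)_{13}.
\]
\end{lemma}

\begin{proof}
Let \(P\coloneqq(\id\otimes\rho_V)X\) and \(L\coloneqq(\id\otimes\lambda_V)X\). Applying~\eqref{eq:key} to the second leg of~\(X\) gives \(P_{123}X_{14}=X_{12}L_{134}\), that is,
\[
X_{12}^*P_{123}=L_{134}X_{14}^*\qquad\text{in }\UM(E\otimes C\otimes B\otimes C).
\]
The left side is trivial in the fourth leg, and the right side is trivial in the second. Applying a state to the fourth leg shows that the unitary \(X_{12}^*P\) is trivial in its second leg.
\end{proof}

\begin{proposition}\label{pro:lift}
Let \(X\) be a right corepresentation of~\(C\) on~\(E\). Then \(X^\uu\coloneqq X_\VV\) is the unique right corepresentation of~\(C^\uu\) on~\(E\) with \((\id\otimes\Lambda)X^\uu=X\). If \(E\) is a \(\Cst\)-bialgebra and \(X\) is a bicharacter, then \(X^\uu\) is a bicharacter.
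\end{proposition}

\begin{proof}
The morphism \(\rho\coloneqq\rho_\VV\) satisfies
\[
(\id\otimes\Lambda)\rho=\Delta,\qquad
(\id\otimes\Delta^\uu)\rho=(\rho\otimes\id)\rho,\qquad
\rho\Lambda=(\Lambda\otimes\id)\Delta^\uu;
\]
the first two equations are checked on~\(W\) and the third on~\(\VV\). Apply the first two to~\(X\), use \((\id\otimes\rho)X=X_{12}X^\uu_{13}\), and cancel~\(X_{12}\). This gives \((\id\otimes\Lambda)X^\uu=X\) and \((\id\otimes\Delta^\uu)X^\uu=X^\uu_{12}X^\uu_{13}\). If \(X'\) is another lift, then the third equation gives
\[
(\id\otimes\rho)X=(\id\otimes\Lambda\otimes\id)(X'_{12}X'_{13})=X_{12}X'_{13},
\]
so \(X'=X^\uu\). Finally, let \(X\) be a bicharacter. Then \((\Delta_E\otimes\id)X^\uu\) and \(X^\uu_{23}X^\uu_{13}\) are right corepresentations of~\(C^\uu\) that lift \((\Delta_E\otimes\id)X=X_{23}X_{13}\). So they coincide.
\end{proof}

\begin{corollary}\label{cor:universal}
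The reducing maps give bijections between the bicharacters in the multiplier algebras of \(\hat C^\uu\otimes A^\uu\), \(\hat C^\uu\otimes A\), \(\hat C\otimes A^\uu\) and \(\hat C\otimes A\). The last two sets are in bijection with the Hopf \(^*\)-homomorphisms \(C^\uu\to A^\uu\) and \(C^\uu\to A\), respectively, through \(\varphi\mapsto(\id\otimes\varphi)\VV\).
\end{corollary}

\begin{proof}
Let \(E\) be a \(\Cst\)-bialgebra and \(\varphi\colon C^\uu\to E\) a morphism, and put \(U\coloneqq(\id\otimes\varphi)\VV\). Then \(\Delta_E\varphi\) and \((\varphi\otimes\varphi)\Delta^\uu\) send \(\VV\) to \((\id\otimes\Delta_E)U\) and \(U_{12}U_{13}\). So \(\varphi\) is a Hopf \(^*\)-homomorphism if and only if \(U\) is a bicharacter. With~(Q3), this proves the second assertion. It also shows that reducing maps are Hopf \(^*\)-homomorphisms, so they preserve bicharacters.

Proposition~\ref{pro:lift} for~\(A\) shows that bicharacters lift uniquely in the second leg. For the first leg, pass from \(V\) to~\(\hat V\) and use the proposition for~\(\hat C\).
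\end{proof}

This identifies (1), (2) and~(3) in Theorem~\ref{the:main}. In particular, \(W\) lifts uniquely to the \emph{universal bicharacter} \(\XX^C\in\UM(\hat C^\uu\otimes C^\uu)\). So every modular multiplicative unitary is basic in the sense of~\cite{Ng}. Up to this point, we have used nothing but (Q1)--(Q3).

\section{Right and left homomorphisms}\label{sec:homs}

We now show that every map which commutes with translations on one side is a translation on the other side. This is the only place where \eqref{eq:modular} enters directly.

\begin{lemma}\label{lem:invariants}
Let \(E\) and \(B\) be \(\Cst\)-algebras and let \(T\in\M(E\otimes C\otimes B)\). If \((\id\otimes\Delta\otimes\id)T\) equals \(T_{134}\) or \(T_{124}\), then \(T=S_{13}\) for some \(S\in\M(E\otimes B)\).
\end{lemma}

\begin{proof}
It suffices to prove that all slices \(a=(\mu\otimes\id\otimes\nu)T\in\M(C)\) are scalars, because then \(S=(\id\otimes\omega\otimes\id)T\) works for any state~\(\omega\). We have \(\Delta(a)=1\otimes a\) or \(\Delta(a)=a\otimes1\), and replacing \(a\) by \(R(a)\) reduces the second case to the first. So assume \(W(a\otimes1)=(1\otimes a)W\). With \(g_n(t)\coloneqq\sqrt{n/\pi}\,\mathrm e^{-nt^2}\), form the weak integrals
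\[
a_n\coloneqq\int_{\mathbb R} g_n(t)\,\hat Q^{\ii t}a\hat Q^{-\ii t}\,\mathrm dt,\qquad
b_n\coloneqq\int_{\mathbb R} g_n(t)\,Q^{\ii t}aQ^{-\ii t}\,\mathrm dt.
\]
Then \(W(a_n\otimes1)=(1\otimes b_n)W\) because \(W\) commutes with \(\hat Q^{\ii t}\otimes Q^{\ii t}\).

Choose \(y\neq0\) in the spectral subspace of~\(Q\) for a compact subset of \((0,\infty)\). The function
\[
s\mapsto Q^{\ii s}b_n^*y=\Bigl(\int_{\mathbb R} g_n(t-s)\,Q^{\ii t}a^*Q^{-\ii t}\,\mathrm dt\Bigr)Q^{\ii s}y
\]
has an entire extension, so \(b_n^*y\in\dom(Q)\). We may therefore apply~\eqref{eq:modular} to both sides of
\[
(x\otimes y\mid W\mid a_nz\otimes u)=(x\otimes b_n^*y\mid W\mid z\otimes u).
\]
Since the vectors \(\widetilde W(\bar x\otimes Q^{-1}u)\) span a dense subspace, we get \(\overline{a_nz}\otimes Qy=\bar z\otimes Qb_n^*y\) for all \(z\in\HH\). As \(Qy\neq0\), the operator~\(a_n\) is a scalar. So is its weak limit~\(a\).
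\end{proof}

\begin{proposition}\label{pro:homs}
The maps \(V\mapsto\rho_V\) and \(V\mapsto\lambda_V\) are bijections from the set of bicharacters from \(C\) to~\(A\) onto the sets of right and left homomorphisms, respectively.
\end{proposition}

\begin{proof}
Both maps are injective by~\eqref{eq:def}. For a left corepresentation \(V\) of~\(\hat C\) on~\(A\), the morphisms \((\id\otimes\Delta_A)\rho_V\) and \((\rho_V\otimes\id)\rho_V\) send~\(W\) to \(W_{12}\bigl((\id\otimes\Delta_A)V\bigr)_{134}\) and \(W_{12}V_{13}V_{14}\). Together with~\eqref{eq:equivariant}, this shows that \(\rho_V\) is a right homomorphism if and only if \(V\) is a bicharacter. The same holds for~\(\lambda_V\), where we compare \(\bigl((\id\otimes\Delta_A)V\bigr)_{123}W_{14}\) with \(V_{12}V_{13}W_{14}\). It remains to show that every right or left homomorphism is of the form \(\rho_V\) or~\(\lambda_V\).

Let \(\theta\) be a right homomorphism. Put \(P\coloneqq(\id\otimes\theta)W\) and \(T\coloneqq W_{12}^*P\). The equation \((\Delta\otimes\id)\theta=(\id\otimes\theta)\Delta\) gives
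\[
(\id\otimes\Delta\otimes\id)T=W_{13}^*W_{12}^*\cdot W_{12}P_{134}=T_{134}.
\]
By Lemma~\ref{lem:invariants}, \(P=W_{12}V_{13}\) for some \(V\in\UM(\hat C\otimes A)\). Since \(P\) is a left corepresentation,
\[
W_{23}W_{13}\bigl((\hat\Delta\otimes\id)V\bigr)_{124}=W_{23}V_{24}W_{13}V_{14}=W_{23}W_{13}V_{24}V_{14}.
\]
So \(V\) is a left corepresentation and \(\theta=\rho_V\).

For a left homomorphism~\(\theta\), put \(T\coloneqq(\id\otimes\theta)(W)\,W_{13}^*\) instead. Then \((\id\otimes\id\otimes\Delta)T=T_{123}\), so \(T=V_{12}\) by Lemma~\ref{lem:invariants}. Cancelling \(W_{24}W_{14}\) in the corepresentation identity for \(V_{12}W_{13}\) shows that \(V\) is a left corepresentation. Thus \(\theta=\lambda_V\).
\end{proof}

This identifies (1), (4) and~(5). Injectivity and continuity of \(\Delta_R\) and~\(\Delta_L\) are part of Proposition~\ref{pro:translations}.

\section{Functors on coaction categories}\label{sec:functors}

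Next we apply~\eqref{eq:key} to coactions. We use two standard properties of injective morphisms, see~\cite{Lance}. Their tensor products are injective, also on multiplier algebras. And if \(f\colon D\to E\) is injective, then \(f(\M(D))\) is the idealiser of \(f(D)\) in \(\M(E)\).

\begin{lemma}\label{lem:transport}
Let \(V\) be a left corepresentation of~\(\hat C\) on~\(B\) and let \(\gamma\colon D\to D\otimes C\) be an object of \(\Cat(C)\). There is a unique morphism \(\gamma_V\colon D\to D\otimes B\) with
\begin{equation}\label{eq:transport}
(\gamma\otimes\id)\gamma_V=(\id\otimes\rho_V)\gamma.
\end{equation}
It is injective and satisfies \([\gamma_V(D)(1\otimes B)]=D\otimes B\).
\end{lemma}

\begin{proof}
Let \(\beta\coloneqq(\id\otimes\rho_V)\gamma\). The coaction identity and~\eqref{eq:key} give \((\beta\otimes\id)\gamma=(\gamma\otimes\lambda_V)\gamma\). Writing \(B_3\) for the copy of~\(B\) in the third leg, we compute
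\begin{align*}
[\beta(D)B_3]\otimes C
&=\bigl[(\beta\otimes\id)\gamma(D)\cdot(1\otimes1\otimes B\otimes C)\bigr]\\
&=\bigl[(\gamma\otimes\lambda_V)\bigl(\gamma(D)(1\otimes C)\bigr)\cdot B_3\bigr]
=\gamma(D)\otimes B\otimes C;
\end{align*}
here the first and last equalities use that \(\gamma\) is continuous, and the last two use \([\lambda_V(C)(B\otimes1)]=B\otimes C\). Slicing the fourth leg gives
\[
[\beta(D)B_3]=(\gamma\otimes\id)(D\otimes B).
\]
Hence \(\beta(D)\) idealises \((\gamma\otimes\id)(D\otimes B)\), and \(\gamma_V\coloneqq(\gamma\otimes\id)^{-1}\beta\) is an injective \(^*\)-homomorphism \(D\to\M(D\otimes B)\). The last display now says \([\gamma_V(D)(1\otimes B)]=D\otimes B\), so \(\gamma_V\) is a morphism. It is unique because \(\gamma\otimes\id\) is injective.
\end{proof}

For \(V=\VV\), this is Fischer's lift of a coaction to the universal quantum group; see \cite{Fis} and \cite[Appendix]{RT}.

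\begin{theorem}\label{the:functors}
For a bicharacter \(V\) from \(C\) to~\(A\), the rule \(F_V(\gamma)\coloneqq\gamma_V\) defines a functor \(\Cat(C)\to\Cat(A)\) with \(\For\circ F_V=\For\) and \(F_V(\Delta)=\rho_V\). Every functor \(F\colon\Cat(C)\to\Cat(A)\) with \(\For\circ F=\For\) is \(F_V\) for a unique~\(V\).
\end{theorem}

\begin{proof}
Compose \((\gamma_V\otimes\id)\gamma_V\) and \((\id\otimes\Delta_A)\gamma_V\) with the injective map \(\gamma\otimes\id\otimes\id\). By~\eqref{eq:transport}, the results are \(\bigl(\id\otimes(\rho_V\otimes\id)\rho_V\bigr)\gamma\) and \(\bigl(\id\otimes(\id\otimes\Delta_A)\rho_V\bigr)\gamma\), and these agree. So \(\gamma_V\) is an object of \(\Cat(A)\). For an arrow \(f\colon\gamma\to\gamma'\), we have
\[
(\gamma'\otimes\id)(f\otimes\id)\gamma_V=(f\otimes\rho_V)\gamma=(\id\otimes\rho_V)\gamma'f=(\gamma'\otimes\id)\gamma'_Vf.
\]
Thus \(f\) is an arrow \(\gamma_V\to\gamma'_V\), and \(F_V\) is a functor. Equation~\eqref{eq:equivariant} says \(F_V(\Delta)=\rho_V\), so \(F_V\) determines~\(V\).

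Conversely, let \(F\) be given and put \(\theta\coloneqq F(\Delta)\). We claim that
\[
F(\id_D\otimes\Delta)=\id_D\otimes\theta
\]
for each \(\Cst\)-algebra~\(D\). The two sides agree on \(1\otimes C\) because \(c\mapsto1\otimes c\) is equivariant. Let \(h\in D\) be self-adjoint, with spectrum~\(S\) in \(\M(D)\), and give \(\mathrm C(S)\) the trivial coaction. Its image under~\(F\) is again trivial, because the evaluations \(\mathrm C(S)\to\mathbb C\) are equivariant and \(\mathbb C\) has only one coaction. Since \(\mathrm C(S)\to\M(D\otimes C)\), \(f\mapsto f(h)\otimes1\), is an equivariant morphism, the two sides also agree on \(h\otimes1\). This proves the claim.

Any object \(\gamma\) is an arrow from \(\gamma\) to \(\id_D\otimes\Delta\). So the claim implies
\[
(\gamma\otimes\id)F(\gamma)=(\id\otimes\theta)\gamma.
\]
For \(\gamma=\Delta\), this shows that the coaction~\(\theta\) is a right homomorphism. Then \(\theta=\rho_V\) for a bicharacter~\(V\) by Proposition~\ref{pro:homs}, and the same equation gives \(F(\gamma)=\gamma_V\) for all~\(\gamma\).
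\end{proof}

\section{Composition and duality}\label{sec:composition}

All the bijections in Theorem~\ref{the:main} have now been established. The following two propositions complete its proof. Superscripts indicate the quantum group to which an object belongs.

\begin{proposition}\label{pro:composition}
Let \(C\), \(A\) and~\(B\) be quantum groups and let \(\varphi\colon C^\uu\to A^\uu\) and \(\psi\colon A^\uu\to B^\uu\) be Hopf \(^*\)-homomorphisms. Let \(V\), \(V'\) and~\(V''\) be the bicharacters of \(\varphi\), \(\psi\) and~\(\psi\varphi\). Then \(V'*V=V''\) solves~\eqref{eq:product} in \(\UM\bigl(\hat C\otimes\KK(\HH_A)\otimes B\bigr)\), and \(F_{V'}F_V=F_{V''}\).
\end{proposition}

\begin{proof}
The lift of~\(V\) to~\(A^\uu\) is \(V^\uu=(\id\otimes\varphi)\VV^C\). Checking on~\(W^A\) shows that \(\rho_{V'}=(\id\otimes\Lambda_B\psi)\rho_{\VV^A}\). Therefore,
\[
V'_{23}V_{12}(V'_{23})^*=(\id\otimes\rho_{V'})V=(\id\otimes\id\otimes\Lambda_B\psi)(V_{12}V^\uu_{13})=V_{12}V''_{13}.
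\]
This is~\eqref{eq:product}, which clearly has at most one solution. It also shows that \((\id\otimes\rho_{V'})\rho_V\) and \((\rho_V\otimes\id)\rho_{V''}\) both send \(W^C\) to \(W^C_{12}V_{13}V''_{14}\). By~\eqref{eq:transport}, this means \(F_{V'}F_V(\Delta_C)=\rho_{V''}\). Now Theorem~\ref{the:functors} gives \(F_{V'}F_V=F_{V''}\).
\end{proof}

In particular, the product of bicharacters exists and is associative. The identity of~\(C^\uu\) corresponds to~\(W^C\), to~\(\Delta_C\), and to the identity functor.

\begin{proposition}\label{pro:duality}
The bicharacters above satisfy \(\widehat{V'*V}=\hat V*\widehat{V'}\). The Hopf \(^*\)-homomorphism \(\hat\varphi\colon\hat A^\uu\to\hat C^\uu\) associated to~\(\hat V\) is the only one with
\[
(\hat\varphi\otimes\id)\XX^A=(\id\otimes\varphi)\XX^C.
\]
\end{proposition}

\begin{proof}
For the first assertion, take adjoints in~\eqref{eq:product} and reverse the order of the legs. The uniqueness of lifts in Corollary~\ref{cor:universal} gives \((\Lambda_{\hat C}\otimes\id)\XX^C=\VV^C\) and \(\XX^{\hat A}=\sigma(\XX^A)^*\). The first equation shows that \((\id\otimes\varphi)\XX^C\) is the lift of~\(V\) to \(\hat C^\uu\otimes A^\uu\). Likewise, if \(\chi\colon\hat A^\uu\to\hat C^\uu\) is a Hopf \(^*\)-homomorphism with bicharacter~\(U\), then \((\id\otimes\chi)\XX^{\hat A}\) is the lift of~\(U\). By the second equation, \((\chi\otimes\id)\XX^A\) is the lift of~\(\hat U\). The lifts of \(\hat U\) and~\(V\) agree if and only if \(U=\hat V\).
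\end{proof}

\begin{remark}
Bicharacters may also be described as the unitary operators~\(V\) on \(\HH_C\otimes\HH_A\) with
\[
V_{13}=V_{12}^*W^A_{23}V_{12}(W^A_{23})^*,\qquad
V_{13}=(W^C_{12})^*V_{23}W^C_{12}V_{23}^*.
\]
We recall the argument from \cite{Wor, MRW}. The right side of the first equation is a multiplier of \(\KK(\HH_C)\otimes\KK(\HH_A)\otimes A\), so \(V\in\M(\KK(\HH_C)\otimes A)\). Then the right side of the second one is a multiplier of \(\hat C\otimes\KK(\HH_C)\otimes A\), so \(V\in\M(\hat C\otimes A)\). For such~\(V\), the two equations are equivalent to the bicharacter conditions by~(Q1).
\end{remark}

\end{document}
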